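\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cE}{\mathcal E}
\newcommand{\hP}{\widehat P}
\newcommand{\hD}{\widehat D}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Sharp Recourse Rate of Consistent Submodular Maximization:\\
Coming Within $\varepsilon$ of $2-\sqrt2$ Takes $\Theta(1/\varepsilon)$ Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In consistent submodular maximization, elements arrive one at a time, and an algorithm must keep a valuable set of at most $k$ of them while making few changes per arrival. Fu, Zhang and Tao showed that $\beta=2-\sqrt2$ is the supremum of the ratios attainable with polynomially many value queries and constant recourse. Their algorithm reaches $\beta-\varepsilon$ with $O(\varepsilon^{-2})$ changes per arrival. They asked whether the recourse has to grow as $\varepsilon\to0$, and at what rate.

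We prove that the optimal rate is $\Theta(1/\varepsilon)$. A randomized polynomial-time algorithm attains $\beta-\varepsilon$ with $O(1/\varepsilon)$ worst-case recourse, and every polynomial-query algorithm needs $\Omega(1/\varepsilon)$, even in expectation. Attaining $\beta$ itself takes $\Theta(\sqrt k)$ changes. We also determine the tradeoff for linear recourse. If $\zeta k$ elements may be swapped per arrival, the optimal polynomial-query ratio tends to
\[
1-e^{-\zeta}\Bigl(\sqrt{1+(1-\zeta)^2}-(1-\zeta)\Bigr),
\]
which increases from $2-\sqrt2$ at $\zeta=0$ to $1-1/e$ at $\zeta=1$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

What does each additional change per update buy an algorithm that has to keep its solution stable? We study this question for \emph{consistent submodular maximization} \cite{DFL24,DFL25}.

A normalized monotone submodular function $f$ and an arrival order of its finite ground set are fixed in advance. Let $X_t$ be the first $t$ arrivals and $\OPT_t=\max\{f(O):O\subseteq X_t,\ |O|\le k\}$. At time $t$ the algorithm may query $f$ on subsets of $X_t$, and it outputs $S_t\subseteq X_t$ with $|S_t|\le k$. It has \emph{ratio} $\alpha$ if $\E f(S_t)\ge\alpha\OPT_t$ for every instance and every $t$. Its \emph{recourse} is the largest possible value of $|S_t\triangle S_{t-1}|$. When constant factors matter, we say that it uses $C$ \emph{swaps} if it never inserts more than $C$ elements, or deletes more than $C$ elements, at one arrival.

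Fu, Zhang and Tao \cite[Theorem~1.1]{FZT26} located the threshold for polynomially many queries and constant recourse at
\[
\beta=2-\sqrt2.
\]
They achieve $\beta-\varepsilon$ with recourse $O(\varepsilon^{-2})$, and they show that any fixed ratio above $\beta$ needs recourse $\Omega(k)$. Their concluding section leaves the dependence on recourse open on both sides of $\beta$. Below $\beta$, it was not known whether one absolute constant suffices for all $\varepsilon$. Above $\beta$, the best ratio for a given fraction of $k$ changes was not known. We answer the first question up to a constant factor, and the second exactly when changes are counted as swaps.

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering
\caption{Swaps per arrival needed for a given ratio with polynomially many queries.}
\label{tab:results}
\smallskip
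\begin{tabular}{lccc}
\toprule
Ratio & Prior upper bound & Prior lower bound & This paper\\
\midrule
$\beta-\varepsilon$ & $O(\varepsilon^{-2})$ \cite{FZT26} & -- & $\Theta(1/\varepsilon)$\\
$\beta$ & $k$ \cite{NWF78} & -- & $\Theta(\sqrt k)$\\
$\beta_\zeta$, \ $0<\zeta<1$ & $k$ \cite{NWF78} & $\Omega_\zeta(k)$ \cite{FZT26} & $(\zeta+o(1))k$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Sharp recourse rate]\label{thm:main}
Let $c_0=10^{-7}$.

\smallskip\noindent\textup{\textbf{(i) Algorithmic guarantee.}}
For every $\varepsilon\in(0,\beta)$ and every $k$, a randomized polynomial-time algorithm has ratio $\beta-\varepsilon$ and satisfies $|S_t\triangle S_{t-1}|=O(1/\varepsilon)$ at every time and on every outcome.

\smallskip\noindent\textup{\textbf{(ii) Matching lower bound.}}
Let $1\le C\le c_0\sqrt k$. There is $n=O(C^4k)$ with the following property. Suppose that on every instance with $n$ elements an algorithm makes at most $e^{c_0k/C}$ queries before the last arrival and has $\E|S_t\setminus S_{t-1}|\le C$ for all $t$. Then on some such instance
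\[
\E f(S_n)<(\beta-c_0/C)\OPT_n .
\]
\end{theorem}

In particular, no polynomial-query algorithm with constant recourse attains the supremum $\beta$.

\paragraph{Linear recourse.}
For $\zeta\in[0,1]$ define
\[
\beta_\zeta=1-e^{-\zeta}\Bigl(\sqrt{1+(1-\zeta)^2}-(1-\zeta)\Bigr)
=1-e^{-\zeta-\operatorname{arsinh}(1-\zeta)} .
\]
This function increases strictly from $\beta_0=\beta$ to $\beta_1=1-1/e$. Its derivative at zero is $3/\sqrt2-2>0$.

\begin{theorem}[Exact tradeoff for linear recourse]\label{thm:curve}
Fix $\zeta\in(0,1)$.

\smallskip\noindent\textup{\textbf{(i)}}
A randomized polynomial-time algorithm with at most $\zeta k$ swaps has ratio $\beta_\zeta-O_\zeta(k^{-1/2})$.

\smallskip\noindent\textup{\textbf{(ii)}}
Let $0<\delta\le1/10$ and $k\ge4/\delta^2$. There is $n=O(k/\delta^4)$ with the following property. If on every instance with $n$ elements an algorithm makes at most $e^{\delta k/2}$ queries in total and always has $|S_n\setminus S_{n-1}|\le\zeta k$, then its ratio is at most $\beta_\zeta+6\delta$.
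\end{theorem}

\begin{corollary}[Attaining the threshold]\label{cor:sqrt}
The least recourse with which a polynomial-query algorithm has ratio at least $2-\sqrt2$ is $\Theta(\sqrt k)$.
\end{corollary}

\subsection{Related Work}

\noindent\textbf{Prior work on consistency.}
D\"utting et al.\ introduced the model \cite{DFL24} and proved that $2/3$ is the randomized threshold with unlimited queries \cite{DFL25}. The bound $O(\varepsilon^{-2})$ comes from the checkpoint reduction of \cite{DFL25}. We keep two of its ideas: reserving room for recent arrivals and moving at a random time. For coverage functions, \cite{FZT26} obtains ratio $1-1/e-\varepsilon$ with recourse $O(1/\varepsilon)$, through a concavity property that general objectives lack. Recourse $O(\varepsilon^{-2})$ or larger also appears in the results for deletions \cite{DFL26}, full foresight \cite{BDF26}, short lookahead \cite{Agg26a} and non-monotone objectives \cite{Agg26b}.

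\smallskip\noindent\textbf{Algorithmic tools.}
We take the two greedy certificates and the anchored samples from \cite{FZT26}. Transitions through an intermediate solution are used by Balkanski et al.\ \cite{BDF26}. The transition of Aggarwal \cite{Agg26a} shortens a greedy sequence from its end while inserting compensating elements, as our bridge does. Both of these works query future elements, which we cannot do. Our sliding-window greedy is a discrete counterpart of the non-oblivious potentials of \cite{FW14} and \cite[Section~6]{FZT26}.

\smallskip\noindent\textbf{Hard instances.}
Our lower bounds use the scalar profiles of \cite[Section~5.1]{FZT26}, whose quadratic part goes back to \cite{HKMY22}. They also use a critical last arrival as in \cite{DFL25}, the transcript argument of \cite{Von13}, and a version of the $1-1/e$ instance of \cite{NW78}. We add a shorter exact-hiding construction and two ways of nesting hidden sets.

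\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions and Section~\ref{sec:ideas} outlines the arguments. Section~\ref{sec:upper} gives the algorithm, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:conclusion} the remaining questions.

\section{Preliminaries}\label{sec:prelim}

As in \cite{FZT26}, arithmetic and sampling are exact, and algorithms terminate almost surely on every instance. Query bounds hold on every outcome. Polynomial time means $\operatorname{poly}(t,k)$ queries and operations at arrival $t$. We write $f(A\mid B)=f(A\cup B)-f(B)$, $z^+=\max\{z,0\}$ and $z^-=(-z)^+$. A null element $\bot$ with zero marginals is always available and is omitted from outputs. Tuples may repeat elements, and the value of a tuple is the value of its set of entries.

We use one sampling inequality \cite[Lemma~2.2]{FMV11}. If $\varphi$ is submodular on $2^J$ and a random set $Z\subseteq J$ contains each element with probability $\lambda$, not necessarily independently, then
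\begin{equation}\label{eq:fmv}
\E\varphi(Z)\ge(1-\lambda)\varphi(\varnothing)+\lambda\varphi(J).
\end{equation}
In particular, $f(S)\le\max\{1,|S|/k\}\OPT_t$ for all $S\subseteq X_t$.

Let $X$ be a prefix of the stream. A \emph{future} of $X$ is a pair $(h,P)$ with $h(S)=f(S\cup(X_t\setminus X))$ and $P=\OPT_t$, for some $X_t\supseteq X$. The function $h$ is monotone and submodular, and $h\ge f$. Let $O$ be the part of an optimal set at time $t$ that lies in $X$. Then $|O|\le k$, and submodularity gives
\begin{equation}\label{eq:residual}
P-h(S)\le\sum_{o\in O}f(o\mid S)\qquad(S\subseteq X_t).
\end{equation}

\section{Techniques and Ideas}\label{sec:ideas}

The checkpoint reduction pays a factor $1/\varepsilon$ twice. It renews its solution every $\varepsilon k$ arrivals, because the recent arrivals occupy capacity. It also performs each renewal within an $\varepsilon$ fraction of that period, because the intermediate sets have no guarantee. We remove the second factor and show that the first is necessary.

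\subsection{Paying for Transitions with Surplus}

We join an old greedy chain to a new one by a \emph{bridge} of $O(k)$ swaps. It passes through a random window of a third sequence, which is greedy for the prefixes of both chains on average. Individual states of the bridge may fall below the target ratio. The main step shows that this can happen only when the instance is not tight. If the average deficit along the bridge is $\eta$, then an explicit mixture of bridge states and anchored samples exceeds the target by $\Omega(\eta)$. We call this mixture a \emph{station}. It is computed without knowing the future.

The algorithm rests at stations for most of the time, so their surplus pays for travel. The surplus of a new station is available only after the algorithm gets there. It therefore enters a station of relative surplus $\gamma\gg\varepsilon$ with probability only about $\varepsilon/\gamma$ per round. This delay makes the solution older, but a linear recurrence shows that the surplus collected so far also pays for the extra age.

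\subsection{Two Nested Hidden Sets}

For the $\Omega(1/\varepsilon)$ bound, we add to a tight instance a second one of weight $\Theta(\sigma)$, whose critical element arrives in $\sigma k$ pieces. The last arrival may or may not make these pieces redundant. Keeping them and ignoring them both lose $\Omega(\sigma)$ on average. The pieces reveal only a large superset of the optimal set, so the $C\sigma k$ insertions made while they arrive recover just $O(C\sigma^2)$. We take $\sigma=\Theta(1/C)$.

For linear recourse, the algorithm refills $\zeta k$ positions greedily at every arrival. The matching instance places a $1-1/e$ instance inside the hidden set, so that nothing better than greedy is possible after the last arrival.

\section{The General Upper Bound}\label{sec:upper}

All our algorithmic claims follow from one statement.

\begin{theorem}\label{thm:upper}
Fix $\zeta_0\in[0,1)$. For all sufficiently large $k$ and all integers $0\le s\le\zeta_0k$ and $1\le C\le k$, a randomized polynomial-time algorithm with $s+O(C)$ swaps has ratio $\beta_{s/k}-O(1/C)$.
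\end{theorem}

Throughout this section, implicit constants depend only on $\zeta_0$. Put
\begin{equation}\label{eq:params}
\kappa=k-s,\qquad N=\bigl\lfloor\sqrt{k^2+\kappa^2}\bigr\rfloor-s,\qquad
\rho=\frac{\sum_{j=0}^{N-1}(\kappa-j)}{N-\kappa},\qquad
\alpha=\frac N{N+\rho}=\frac{2(N-\kappa)}{N+1}.
\end{equation}
The inequality $(N+s)^2\le k^2+\kappa^2=s^2+2k\kappa$ gives $N(N-1)+2sN\le2k\kappa$, which is equivalent to $\rho\ge k$. Also $N-\kappa\le\kappa/2$, and $\kappa$, $N-\kappa$ and $\rho$ are all $\Theta(k)$. With $\bar\zeta=\kappa/k$ and $q=\sqrt{1+\bar\zeta^2}$,
\begin{equation}\label{eq:alpha}
\alpha=\frac{2(q-1)}{q-1+\bar\zeta}+O(1/k)=1-(q-\bar\zeta)+O(1/k).
\end{equation}
We maintain a $\kappa$-tuple with ratio close to $\alpha$ and fill the other $s$ positions greedily.

\subsection{Greedy Chains and Anchored Samples}

The \emph{chain} of a prefix $X$ is the sequence $g_1,\dots,g_N$ in which $g_{j+1}$ maximizes $f(e\mid G_j)$ over $e\in X\cup\{\bot\}$, where $G_j=\{g_1,\dots,g_j\}$. Ties are broken in a fixed way. The \emph{gate} of the chain is the tuple $(g_1,\dots,g_\kappa)$.

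Let $v_j=f(G_j)$, and let $D_j=\rho(v_{j+1}-v_j)$ for $0\le j<N$. Let $\hD_j$ be the least-squares affine approximation of $D_j$ as a function of $j$, extended to $j=N$. Define
\[
r_j=\hD_j-D_j\quad(j<N),\qquad r_N=0,\qquad \hP=v_N+\hD_N,\qquad \ell_j=\hP-\hD_j .
\]
The vector $(r_j)_{j<N}$ is orthogonal to all affine sequences. Hence $\sum_{j<N}\hD_j=\rho v_N=\rho\ell_N$, and so $\sum_{j<N}\ell_j+\rho\ell_N=N\hP$. By \eqref{eq:params}, the weights $(1,\dots,1,\rho)$ on $\{0,\dots,N\}$ have barycenter $\kappa$. Since $\ell$ is affine, it follows that $\ell_\kappa=\alpha\hP$.

For a future $(h,P)$ of $X$, or of a shorter prefix, put $\pi=P-\hP$ and $\chi_j=h(G_j)-\ell_j$. The two greedy certificates are $h(G_N)\ge v_N$ and $h(G_j)\ge P-D_j$. The second follows from \eqref{eq:residual} and $\rho\ge k$. In our notation they read
\begin{equation}\label{eq:cert}
\chi_N\ge0,\qquad \chi_j=\pi+r_j+x_j\ \text{ with }x_j\ge0\quad(j<N).
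\end{equation}

For $0\le a\le\kappa<b\le N$, the \emph{anchored sample} $A_{a,b}$ consists of $G_a$ and the entries at $\kappa-a$ positions drawn uniformly without replacement from $a+1,\dots,b$. Put $\lambda_{a,b}=(\kappa-a)/(b-a)$. By \eqref{eq:fmv} and $\ell_\kappa=\alpha\hP$,
\begin{equation}\label{eq:chord}
\E h(A_{a,b})-\alpha P\ge(1-\lambda_{a,b})\chi_a+\lambda_{a,b}\chi_b-\alpha\pi .
\end{equation}

A \emph{walk} is a random sequence $W_0,\dots,W_l$ of $\kappa$-tuples, of fixed length, in which each step changes at most one entry. Its \emph{cost} in a future is $\sum_{i=0}^l(\alpha P-\E h(W_i))^+$.

There is a walk through $A_{\kappa,b},A_{\kappa-1,b},\dots,A_{a,b}$ that starts at the gate. To pass from $A_{i,b}$ to $A_{i-1,b}$, keep position $i$ with probability $\lambda_{i-1,b}$. Otherwise replace it by a uniformly random unused position among $i+1,\dots,b$. We call this walk a \emph{descent}.

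Now fix prefixes $X\subseteq X'$ with chains $G$ and $G'$. We call the two chains the \emph{sides} and mark the quantities of $G'$ by a prime. Futures are futures of $X$ with $X_t\supseteq X'$. The next two subsections prove the following statement.

\begin{theorem}[Stations]\label{thm:station}
There are constants $c,K>0$ with the following property. Using queries on $X'$, one can compute in deterministic polynomial time a number $\eta\ge|\hP-\hP'|$ and polynomial-time samplers for two walks:
\begin{itemize}[nosep]
\item a \emph{crossing} of $2\kappa$ steps, from the gate of $G$ to the gate of $G'$;
\item an \emph{access walk} of $3\kappa$ steps, from the gate of $G'$ to a random tuple $A$, the \emph{station}.
\end{itemize}
For every future, with $\cE=\min\{P,\ \eta+|P-\hP|\}$, both walks have cost at most $K\kappa\cE$, and
\[
\E h(A)\ge\alpha P+c\,\cE-O(P/k).
\]
\end{theorem}

\subsection{Sliding-Window Greedy and the Bridge}

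For $0\le a<\kappa$ let $\lambda_a=\lambda_{a,N}$. For a quantity $z_a$ defined on both sides, write
\[
\av z=\frac1k\sum_{a=0}^{\kappa-1}(z_a+z'_a),
\qquad\text{and let}\qquad
\Delta=\frac1k\sum_{j=0}^{N-1}\bigl(|r_j|+x_j+|r'_j|+x'_j\bigr).
\]

Let $y_1=\dots=y_N=\bot$. For $N<i\le k^3$, let $y_i$ maximize over $e\in X\cup\{\bot\}$ the score
\[
\operatorname{sc}_i(e)=\sum_{H\in\{G,G'\}}\ \sum_{a=0}^{\kappa-1}\lambda_a\sum_{j=0}^{N-a-1}
f\bigl(e\mid H_a\cup\{y_{i-j},\dots,y_{i-1}\}\bigr).
\]
Extend the sequence with period $k^3$, which defines the score for every $i$. Draw a shift $U$ uniformly modulo $k^3$ and put $Y_j=\{y_{U+1},\dots,y_{U+j}\}$. The sequence $(y_{U+j})_j$ is stationary. The \emph{bridge states} are
\[
B_a=(g_1,\dots,g_a,y_{U+a+1},\dots,y_{U+\kappa})\qquad(0\le a\le\kappa),
\]
and likewise $B'_a$. The crossing is the walk $B_\kappa,\dots,B_1,\ B_0=B'_0,\ B'_1,\dots,B'_\kappa$.

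On each side, for $0\le a<\kappa$, define
\begin{align*}
\sigma_a&=v_N-\E f(G_a\cup Y_{N-a}),&
\psi_a(j)&=\E h(Y_j\mid G_a)-(\ell_{a+j}-\ell_a)\quad(0\le j\le N-a),\\
\theta_a&=\sigma_a+\chi_a,&
u_a&=\psi_a(\kappa-a),\qquad I_a=\frac1\rho\sum_{j=0}^{N-a-1}\psi_a(j).
\end{align*}
The \emph{shortfall} $\sigma_a$ does not depend on the future, and it is computed by enumerating $U$. Stationarity and $h\ge f$ give
\begin{equation}\label{eq:bridge}
\E h(B_a)-\alpha P=\chi_a+u_a-\alpha\pi,\qquad \psi_a(0)=0,\qquad \psi_a(N-a)\ge-\theta_a .
\end{equation}

\begin{lemma}[Window inequalities]\label{lem:window}
The increment $\psi_a(j+1)-\psi_a(j)$ is nonincreasing in $a$ and in $j$. Moreover,
\begin{equation}\label{eq:window}
\av{\lambda\sigma}\le\av{\lambda I}+O(\Delta+P/k).
\end{equation}
\end{lemma}

\begin{proof}
The increment is $\E h(y_{U+j+1}\mid G_a\cup Y_j)$ minus the constant slope of $\ell$. By submodularity it is nonincreasing in $a$. Removing the entry $y_{U+1}$ from the background can only increase it, and by stationarity the result is the increment at $j-1$. This is the usual argument for block entropies of a stationary process.

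Fix $e\in X$. We have $\operatorname{sc}_i(e)\le\operatorname{sc}_i(y_i)$ for all but $N$ indices in a period, and $0\le\operatorname{sc}_i(\cdot)\le2\kappa NP$ for every $i$. Average over a period. By stationarity, the marginals of $y_i$ telescope in $j$. Thus, with outer sums over both sides and all $a<\kappa$,
\[
\sum\lambda_a\sum_{j<N-a}\E f(e\mid G_a\cup Y_j)\le\sum\lambda_a\,\E f(Y_{N-a}\mid G_a)+O(P).
\]
Sum this over $e\in O$, and use \eqref{eq:residual} and $|O|\le k\le\rho$:
\[
\sum\lambda_a\sum_{j<N-a}\bigl(P-\E h(G_a\cup Y_j)\bigr)\le\sum\lambda_a\,\rho\,\E f(Y_{N-a}\mid G_a)+O(kP).
\]
By the definitions and \eqref{eq:cert},
\begin{align*}
P-\E h(G_a\cup Y_j)&=D_{a+j}+r_{a+j}-r_a-x_a-\psi_a(j),\\
\rho\,\E f(Y_{N-a}\mid G_a)&=\textstyle\sum_{j<N-a}D_{a+j}-\rho\sigma_a .
\end{align*}
The terms $D_{a+j}$ cancel. Dividing by $k\rho$ gives \eqref{eq:window}.
\end{proof}

We next use the concavity of $\psi_a$. Define
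\[
\omega_a=\frac{\sum_{i=a}^{N-1}(\kappa-i)}{\rho(N-\kappa)}=1-\frac{\sum_{i=0}^{a-1}(\kappa-i)}{\rho(N-\kappa)},
\qquad \Gamma_a=\omega_a^++\frac{N-1-a}{2\rho},
\]
and let $d_a=(N-\kappa)\bigl(\psi_a(\kappa-a+1)-\psi_a(\kappa-a)\bigr)$. Note that $\omega_a\le1$ and $0\le\Gamma_a=O(1)$.

\begin{lemma}[Tangent inequalities]\label{lem:tangent}
On each side, for $0\le a<\kappa$,
\begin{align}
u_a&\ge-\lambda_a\theta_a,\label{eq:t1}\\
I_a&\le\tfrac{N-a}\rho\,u_a-\omega_ad_a,\label{eq:t2}\\
\lambda_aI_a&\le\Gamma_au_a+\lambda_a\omega_a^+\theta_a.\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Concavity gives $\psi_a(j)\le u_a+d_a(a+j-\kappa)/(N-\kappa)$. Summing over $j<N-a$ proves \eqref{eq:t2}. The cases $j=0$ and $j=N-a$, together with \eqref{eq:bridge}, give
\[
\lambda_ad_a\le(1-\lambda_a)u_a,\qquad -\lambda_ad_a\le\lambda_a(u_a+\theta_a).
\]
Their sum is \eqref{eq:t1}. Now multiply \eqref{eq:t2} by $\lambda_a$. Apply the first bound if $\omega_a<0$ and the second otherwise. This yields \eqref{eq:t3}, with the coefficient of $u_a$ equal to
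\[
\frac{\kappa-a}\rho+\lambda_a\omega_a^++(1-\lambda_a)\omega_a^-
=\omega_a^++\frac{\kappa-a}\rho-(1-\lambda_a)\omega_a .
\]
Since $(1-\lambda_a)\omega_a=(\kappa-(a+N-1)/2)/\rho$, this coefficient is $\Gamma_a$.
\end{proof}

\subsection{From Shortfall to Surplus}

Define the computable number
\[
\eta=\frac1k\sum_{j<N}\bigl(|r_j|+|r'_j|\bigr)+\av{\lambda|\sigma|}+|\hP-\hP'|.
\]
We construct a mixture whose surplus is at least $\eta+|\pi|$.

A \emph{portfolio} consists, on each side, of nonnegative numbers $\mu_0,\dots,\mu_N$ and $w_0,\dots,w_{\kappa-1}$ with
\[
\sum_j\mu_j(j-\kappa)=0,\qquad \mu_j=O(1/k)\ \ (j<N),\qquad \mu_N=O(1),\qquad w_a=O(1).
\]
It assigns masses to states as follows. The state $B_a$ gets mass $w_a/k$, and the gate $A_{\kappa,N}$ gets mass $\mu_\kappa$. For $a<\kappa<b$, the state $A_{a,b}$ gets mass $\mu_a\mu_b(b-a)/\sum_{i<\kappa}\mu_i(\kappa-i)$, read as zero if the denominator vanishes. When \eqref{eq:chord} is summed with these masses, $\chi_j$ receives total coefficient $\mu_j$. Hence the mass-weighted sum of $\E h(\cdot)-\alpha P$ is at least the \emph{surplus}
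\begin{equation}\label{eq:surplus}
\sum_j\mu_j(\chi_j-\alpha\pi)+\sum_j\mu'_j(\chi'_j-\alpha\pi')+\av{w(\chi+u-\alpha\pi)}.
\end{equation}

Call a number \emph{known} if it is computed without the future. Call a quantity $Q$, which may depend on the future, \emph{affordable} if some known portfolio has surplus at least $Q-O(P/k)$ in every future. The surplus is linear in the portfolio. So a combination of $O(1)$ affordable quantities with known nonnegative $O(1)$ coefficients is affordable, and so is any smaller quantity.

\begin{lemma}[Basic portfolios]\label{lem:basic}
The quantities $\Delta$, $\pm\pi$ and $\pm\pi'$ are affordable. So are $\av{w\chi}$ for known weights with $|w_a|=O(1)$, and $\av{wu}$ for known weights with $0\le w_a=O(1)$. The weights may differ between the sides.
\end{lemma}

\begin{proof}
We work on one side at a time. Let $(q_j)_{j<N}$ be the sign vector of $(r_j)_{j<N}$ minus its orthogonal projection onto the affine sequences. The projection has root mean square at most one. Each entry of an affine sequence is within $\sqrt3$ standard deviations of the mean, so it is at most twice the root mean square in absolute value. Hence $|q_j|\le3$. Orthogonality gives $\sum q_j=\sum jq_j=\sum r_j=0$ and $\sum q_jr_j=\sum|r_j|$.

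Take $\mu_j=(4+q_j)/k$ for $j<N$, and $\mu_N=4\rho/k$. The terms in $\pi$ cancel because $\alpha(N+\rho)=N$. By \eqref{eq:cert}, the surplus is at least $\frac1k\sum_{j<N}(|r_j|+x_j)$. Adding the two sides shows that $\Delta$ is affordable.

The uniform distribution $\mu$ on $\{j:|j-\kappa|<N-\kappa\}$ has surplus at least $(1-\alpha)\pi-O(\Delta)$. Next let $\nu=2(N-\kappa)/(2N-\kappa+1)$. Spread mass $\nu$ uniformly on $\{0,\dots,\kappa-1\}$ and put mass $1-\nu$ on $N$. This measure has barycenter $\kappa$ and surplus at least $-(\alpha-\nu)\pi-O(\Delta)$. Both $1-\alpha$ and $\alpha-\nu$ are $\Omega(1)$, so $\pi$ and $-\pi$ are affordable.

By \eqref{eq:cert}, $\av{w\chi}$ is within $O(\Delta)$ of a known bounded combination of $\pi$ and $\pi'$, so it is affordable. Finally, $\av{wu}$ is the last term of \eqref{eq:surplus} plus the affordable quantity $\av{w(\alpha\pi-\chi)}$.
\end{proof}

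\begin{lemma}[Shortfall is affordable]\label{lem:shortfall}
The quantity $\av{\lambda|\sigma|}$ is affordable, and hence so is $\eta$.
\end{lemma}

\begin{proof}
\emph{Negative shortfall.} Let $w_a$ be the indicator of $\sigma_a<0$, which is known. By \eqref{eq:t1}, $\av{\lambda\sigma^-}\le\av{wu}+\av{w\lambda\chi}$. So $\av{\lambda\sigma^-}$ is affordable.

\emph{Long anchors.} Combining \eqref{eq:window} and \eqref{eq:t3} gives
\[
\av{\lambda(1-\omega^+)\sigma}\le\av{\Gamma u}+\av{\lambda\omega^+\chi}+O(\Delta+P/k).
\]
Since $|\sigma|=\sigma+2\sigma^-$, the quantity $\av{\lambda(1-\omega^+)|\sigma|}$ is affordable. Let $a_0=\lfloor(N-\kappa)/4\rfloor$. For $a>a_0$ we have $1-\omega_a^+=\Omega(1)$. Therefore
\begin{equation}\label{eq:long}
\av{\one_{a>a_0}\lambda|\sigma|}\ \text{ is affordable.}
\end{equation}

\emph{Short anchors.} Fix a side and let $a\le a_0<b\le2a_0$. Then $b\le\kappa/4$ and $N-b-\kappa\ge(N-\kappa)/2$. Concavity gives $\psi_b(\kappa)\le\kappa u_b/(\kappa-b)$. By the monotonicity of increments in Lemma~\ref{lem:window},
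\[
\frac{d_a}{N-\kappa}\ge\psi_b(\kappa+1)-\psi_b(\kappa)
\ge\frac{\psi_b(N-b)-\psi_b(\kappa)}{N-b-\kappa}
\ge-\frac{\theta_b+\kappa u_b/(\kappa-b)}{N-b-\kappa}.
\]
Averaging over $b$ shows that $-d_a\le Q$ for all $a\le a_0$, where
\[
Q=\frac1{a_0}\sum_{b=a_0+1}^{2a_0}\frac{N-\kappa}{N-b-\kappa}\Bigl(\sigma_b+\chi_b+\frac\kappa{\kappa-b}u_b\Bigr).
\]
In this range $\lambda_b=\Omega(1)$, so $Q$ is affordable by \eqref{eq:long} and Lemma~\ref{lem:basic}.

For $a\le a_0$ we have $\omega_a\ge3/4$, because $\rho\ge\kappa$. So \eqref{eq:t2} gives $I_a\le\frac{N-a}\rho u_a+\omega_aQ$. Use this bound for $a\le a_0$, and use \eqref{eq:t3} and \eqref{eq:long} for $a>a_0$. Together they show that $\av{\lambda I}$ is affordable. By \eqref{eq:window}, so is $\av{\lambda\sigma}$, and therefore so is $\av{\lambda|\sigma|}$.

The first term of $\eta$ is at most $\Delta$. The last is $\pm(\pi-\pi')$ with a known sign.
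\end{proof}

The sign of $\pi$ is not known, so Lemma~\ref{lem:basic} does not cover $|\pi|$. For this we use one mixture with two different lower bounds.

\begin{lemma}[The unknown optimum]\label{lem:kink}
The quantity $|\pi|$ is affordable.
\end{lemma}

\begin{proof}
Let $c_1=\frac1k\sum_{a<\kappa}\lambda_a\omega_a^+$ and $c_2=\frac1k\sum_{a<\kappa}\lambda_a\Gamma_a$. Both are $O(1)$, and
\[
c_2-c_1=\frac1k\sum_{a<\kappa}\lambda_a\frac{N-1-a}{2\rho}=\Omega(1).
\]
Recall that $\theta_a=\pi+\sigma_a+r_a+x_a$. For $i=1,2$ we have
\[
\av{\Gamma u}\ge-c_i(\pi+\pi')-O(\Delta+\eta+P/k).
\]
For $i=1$ this follows from \eqref{eq:t3} and \eqref{eq:window}, and for $i=2$ from \eqref{eq:t1}. Taking the better of the two bounds gives
\[
\frac{c_2-c_1}2\,|\pi+\pi'|\le\av{\Gamma u}+\frac{c_1+c_2}2(\pi+\pi')+O(\Delta+\eta+P/k).
\]
The right side is affordable, and $2|\pi|\le|\pi+\pi'|+\eta$.
\end{proof}

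\begin{proof}[Proof of Theorem~\ref{thm:station}]
\emph{The station.} Lemmas~\ref{lem:basic}--\ref{lem:kink} construct a portfolio with surplus at least $\Delta+\eta+|\pi|-O(P/k)$. Apart from the parameters \eqref{eq:params}, it depends only on the signs of the $r_j$ and $\sigma_a$ on the two sides and of $\hP-\hP'$. Its total mass is $O(1)$. The mass is at least one, because the portfolio for $\Delta$ is included. Normalize the masses, draw a destination state from them, and let $A$ be a sample of that state. The value bound follows.

\emph{The access walk.} If the destination is a bridge state, follow the crossing backwards until it is reached. If it is an anchored sample of $G'$, descend to it. If it is an anchored sample of $G$, follow the whole crossing backwards and then descend. Wait at the destination until $3\kappa$ steps have passed. The shift $U$ and the coins of the descent are drawn afresh after the destination is chosen.

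\emph{Costs.} Define the \emph{error} of $A_{a,b}$ as $(1-\lambda_{a,b})|r_a|+\lambda_{a,b}|r_b|$, and that of $B_a$, for $a<\kappa$, as $|r_a|+\lambda_a|\sigma_a|$. By \eqref{eq:cert}, \eqref{eq:chord}, \eqref{eq:bridge} and \eqref{eq:t1}, the deficit $\alpha P-\E h(\cdot)$ of a state is at most its error plus $\max\{|\pi|,|\pi'|\}$. This maximum is at most $|\pi|+\eta$. The positive part is convex, so we may condition on the destination and add up errors.

The errors along the crossing sum to at most $k\eta$. Along a descent to $A_{a,b}$ they sum to at most $k\eta+(\kappa+1)\lambda_{a,b}|r_b|$, because $\lambda_{i,b}\le\lambda_{a,b}$ for $i\ge a$. So the total error, including the wait, is $O(k)$ times the sum of $\eta$ and the error of the destination. The expected error of the destination is at most
\[
\sum_j\bigl(\mu_j|r_j|+\mu'_j|r'_j|\bigr)+\av{w(|r|+\lambda|\sigma|)}=O(\eta).
\]
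Both walks therefore cost $O(\kappa(\eta+|\pi|))$. Since $h\ge0$, they also cost $O(\kappa P)$.
\end{proof}

\subsection{The Online Schedule}

Let $L=\lceil k/C\rceil$. Round $m\ge0$ consists of the arrivals $mL+1,\dots,(m+1)L$. For $i\le n$, \emph{station $(i,n)$} is the one that Theorem~\ref{thm:station} gives for $X=X_{iL}$ and $X'=X_{nL}$. Write $\cE_{i,n}$ for its quantity $\cE$, and define its known \emph{credit}
\[
\gamma_{i,n}=\frac{\eta}{\eta+|\hP|}\in[0,1],\qquad\text{with }0/0=0 .
\]

\begin{lemma}[Credits]\label{lem:credit}
For $i\le n\le m$ and every $P\ge0$, we have $\gamma_{i,n}P\le\cE_{i,n}$ and $\cE_{n,m}\le2\gamma_{n,m}P+2\cE_{i,n}$.
\end{lemma}

\begin{proof}
For any station, $\gamma P\le\gamma|\hP|+|\pi|\le\eta+|\pi|$ and $\gamma P\le P$. This proves the first claim.

Next, $\cE\le2\gamma P+2\min\{P,|\pi|\}$. This is clear if $\gamma\ge1/2$ or $|\pi|\ge P$, and otherwise $\eta\le2\gamma|\hP|\le2\gamma P+|\pi|$. The number $\hP$ of station $(n,m)$ is the number $\hP'$ of station $(i,n)$. For the latter station, $\min\{P,|P-\hP'|\}\le\cE_{i,n}$, because $\eta\ge|\hP-\hP'|$.
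\end{proof}

Fix an integer $M\ge2(7K+2)/c$ and put $\xi=ML/\kappa$. Define
\[
z_{n,m}=\max\{\gamma_{n,m}-\xi(m-n),\ \gamma_{m,m}\}\ge0 .
\]
The \emph{target} for $n$ in round $m$ is station $(n,m)$ if the first term attains this maximum, and station $(m,m)$ otherwise.

\paragraph{The update rule.}
At the start of round $m$ the algorithm holds a sample of some station $(i,n)$ with $n\le m$, and it remembers the access walk that produced it. It starts at station $(0,0)$, whose tuples are all null. Let $\bar z_m=\E z_{n,m}$, where the expectation is over the random label $(i,n)$, and put
\[
p_m=\frac\xi{2\xi+\bar z_m}\le\frac12 .
\]
The round has $(M+9)\kappa$ \emph{steps}, divided as evenly as possible among its $L$ arrivals.
\begin{enumerate}
\item With probability $p_m$, independently of the past, the algorithm moves. It first waits for a number of steps that is uniform in $\{0,\dots,M\kappa-1\}$. It then makes a \emph{journey} of $8\kappa$ steps: its remembered access walk in reverse, a fresh crossing for $(n,m)$, and a fresh access walk of the target. Let $(i',n')$ be its label at the end of the round, whether or not it moved.
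\item The algorithm keeps an integer \emph{reserve} $b$. During the first $(M+8)\kappa$ steps, $b=\min\{\kappa,(m+1-i)L\}$. During the last $\kappa$ steps, $b$ moves by at most one per step to $\min\{\kappa,(m+2-i')L\}$.
\item After the steps of arrival $t$, it hides the first $b$ entries of its tuple in a uniformly random order of the $\kappa$ positions, drawn once at the start. Let $S_t^0$ consist of the other entries and the last $\min\{b,t\}$ arrivals. The output $S_t$ is $S_t^0$ extended by $s$ greedy steps in $X_t$.
\end{enumerate}
The law of $n$ is determined by $p_0,\dots,p_{m-1}$, since $n$ is the last round with a move, or zero if there was none. So $p_m$ is a deterministic number that can be computed in polynomial time. The output has at most $k$ elements. Each step and each arrival causes at most one insertion and one deletion in $S^0_t$. The algorithm therefore uses at most $s+(M+9)C+1$ swaps.

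\begin{lemma}[Credit pays for age]\label{lem:age}
The label $(i,n)$ at the start of round $m$ satisfies $\xi\,\E(m-i)\le\E\gamma_{i,n}+2\xi$.
\end{lemma}

\begin{proof}
Let $Z_m=\E[\gamma_{i,n}-\xi(m-i)]$. After a move, $\gamma_{i',n'}-\xi(m-i')=z_{n,m}$. Hence
\[
Z_{m+1}=(1-p_m)Z_m+p_m\bar z_m-\xi .
\]
By the choice of $p_m$, this says that $Z_{m+1}+2\xi=(1-p_m)(Z_m+2\xi)$. Since $Z_0\ge0$, we get $Z_m\ge-2\xi$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a time $t$ in round $m$. Let $P=\OPT_t$ and $h_j(S)=f(S\cup(X_t\setminus X_{jL}))$, which is nonincreasing in $j$. Let $(i,n)$ be the label at the start of the round, and put $\bar\cE=\E\,\cE_{i,n}$. Lemmas~\ref{lem:credit} and~\ref{lem:age} give
\begin{equation}\label{eq:age}
\xi P\,\E(m-i)\le\bar\cE+2\xi P .
\end{equation}
Let $W$ be the tuple at time $t$. Put $j=i$ if at most $(M+8)\kappa$ steps of the round have been made by then, and $j=i'$ otherwise.

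\emph{Loss from the reserve.} Let $\bar b=(m+2-i)L$. We claim that, averaging only over the order of hidden positions,
\[
\E f(S_t^0)\ge h_j(W)-2P\bar b/\kappa .
\]
If $\bar b\ge\kappa$, then $h_j(W)$ is the value of at most $2\bar b$ arrived elements, so the right side is nonpositive. Otherwise $b\le\bar b$, and the set $R$ of reserved arrivals contains $X_t\setminus X_{jL}$. Then \eqref{eq:fmv} gives $\E f(S_t^0)\ge(1-b/\kappa)f(W\cup R)$, and $h_j(W)\le f(W\cup R)\le2P$. This proves the claim. By \eqref{eq:age} and $L/\kappa=\xi/M$,
\begin{equation}\label{eq:reserve}
\E f(S_t^0)\ge\E h_j(W)-\frac2M(\bar\cE+4\xi P).
\end{equation}

\emph{Loss from travel.} Condition on $(i,n)$. Labels depend only on the decisions to move, so the remembered access walk has the law in Theorem~\ref{thm:station}. Evaluating a walk under $h_i$ in place of $h_n$ or $h_m$ can only lower its cost. By Lemma~\ref{lem:credit}, the journey to either target therefore costs at most
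\[
K\kappa\bigl(\cE_{i,n}+3\cE_{n,m}+2\gamma_{m,m}P\bigr)
\le K\kappa\bigl(7\cE_{i,n}+8z_{n,m}P+6\xi(m-i)P\bigr).
\]
At time $t$, the algorithm is at any given interior step of the journey with probability at most $p_m/(M\kappa)$. Now average over $(i,n)$, using $p_m\le1/2$, $p_m\bar z_m\le\xi$ and \eqref{eq:age}. The expected deficit from travel is at most $\frac KM(7\bar\cE+14\xi P)$.

\emph{Gain from rest.} With probability at least $1/2$, independently of $(i,n)$, the algorithm does not move. In that case $h_j(W)$ has conditional expectation at least $\alpha P+c\,\cE_{i,n}-O(P/k)$. If it moves but has not yet left, or has already arrived, the conditional expectation is at least $\alpha P-O(P/k)$. Together with \eqref{eq:reserve}, these bounds give
\[
\E f(S_t^0)\ge\alpha P+\Bigl(\frac c2-\frac{7K+2}M\Bigr)\bar\cE-O\Bigl(\xi+\frac1k\Bigr)P
\ge\bigl(\alpha-O(1/C)\bigr)P .
\]

\emph{The greedy extension.} Each greedy step multiplies the gap to $P$ by at most $1-1/k$ \cite{NWF78}. So $P-f(S_t)\le e^{-s/k}(P-f(S_t^0))$, and \eqref{eq:alpha} gives ratio $\beta_{s/k}-O(1/C)$.
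\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:curve} and Corollary~\ref{cor:sqrt}]
For Theorem~\ref{thm:main}(i), take $s=\zeta_0=0$ and $C=\Theta(1/\varepsilon)$. If $k$ is too small for this choice, then $k=O(1/\varepsilon)$ and we rerun greedy at every arrival.

For the other two claims take $C=\lceil\sqrt k\rceil$ and a large integer constant $K'$. Theorem~\ref{thm:curve}(i) follows with $\zeta_0=\zeta$ and $s=\lfloor\zeta k\rfloor-K'C$, because $\beta_\zeta$ is Lipschitz in $\zeta$. For the corollary take $\zeta_0=1/2$ and $s=K'C$. For large $k$ the gain $\beta_{s/k}-\beta$ is at least $K'/(10\sqrt k)$, which exceeds the loss $O(1/C)$.
\end{proof}

\section{Matching Query--Recourse Lower Bounds}\label{sec:lower}

Notation in this section is independent of Section~\ref{sec:upper}. Fix $0<\delta\le1/10$ and $k\ge4/\delta^2$, and put $m=\lceil10/\delta^2\rceil$. Let $X$ be a set of $m^2k$ elements that arrive first, in a fixed order. Let $B$ be a uniformly random $mk$-subset of $X$, and let $A$ be a uniformly random $k$-subset of $B$. For sets $S$ and $H$ write $S[H]=|S\cap H|/k$.

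\subsection{Profiles}

For $T\in[0,\sqrt2]$ let $d=(T^2/2+T+1)^{-1}$. The profiles of \cite{FZT26} are $v$ and $v+g$, where
\[
v(y)=\begin{cases}d\bigl((T+1)y-y^2/2\bigr),&0\le y\le T,\\ 1-de^{T-y},&y\ge T,\end{cases}
\qquad g(y)=\frac d2\bigl((T-y)^+\bigr)^2 .
\]
The function $v$ is concave and $C^2$. Direct calculation gives
\begin{equation}\label{eq:identities}
v+v'+g=1,\qquad v'(y)+v''(y)=d(T-y)^+,\qquad 0\le v'\le1 .
\end{equation}
Let $u(y)=y$ for $y\le\delta$, and $u(y)=\delta+1-e^{\delta-y}$ for $y\ge\delta$. For $x,\tau\in[0,1]$ and $y\ge0$, put $z=y+\min\{x,\delta\}$ and $q=(x-\delta)^+$, and define
\[
\Phi(x,y,\tau)=\min\bigl\{1-\delta,\ v(z)+qv'(z)+\tau g(y+\delta)\bigr\},\qquad
\Psi(x,y)=\min\bigl\{1,\ u(z)+qu'(z)\bigr\}.
\]
Here $x$ measures hidden elements, $y$ measures ordinary elements, and $\tau$ measures how much of the critical arrival is present. Write $\bar v=\min\{1-\delta,v\}$ and $\bar u=\min\{1,u\}$.

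\begin{lemma}[Profiles]\label{lem:profiles}
The functions $\Phi$ and $\Psi$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Submodularity.} Substitute for their arguments normalized monotone submodular set functions that have the permitted ranges and depend on pairwise disjoint sets of elements. The result is normalized, monotone and submodular.
\item \emph{Exact hiding.} If $x\le\delta$, then $\Phi(x,y,0)=\bar v(x+y)$ and $\Psi(x,y)=\bar u(x+y)$. On $[1/\delta-1,\infty)$ we have $\bar v=1-\delta$ and $\bar u=1$.
\item \emph{Values.} $\Psi(x,0)=x$, \ $\Phi(x,0,1)\ge x-\delta$, and $\Phi(x,y,\tau)\le1-(1-x)v'(y)-(1-\tau)g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Truncation at a positive constant preserves all three properties, so we ignore the caps. The partial derivatives of $\Psi$ are then $u'(z)$ and $(1-q)u'(z)$. Those of $\Phi$ are $\Phi_x=v'(z)$, $\Phi_\tau=g(y+\delta)$ and
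\[
\Phi_y=v'(z)+qv''(z)+\tau g'(y+\delta)=
\begin{cases}d\bigl(1-x+\delta+(1-\tau)(T-y-\delta)\bigr),&y+\delta\le T,\\ (1-q)v'(z),&y+\delta\ge T.\end{cases}
\]
All five derivatives are continuous, nonnegative and nonincreasing in every variable. Adding an element changes only one argument, so its marginal is the integral of one derivative over an interval. On a larger background set, that interval is no longer and every argument starts no lower. Hence the marginal is nonnegative and nonincreasing.

(b) If $x\le\delta$, then $q=0$ and $z=x+y$. For $y\ge1/\delta-1$, both $de^{T-y}$ and $e^{\delta-y}$ are at most $e^{3-1/\delta}\le\delta$.

(c) The first claim is immediate. Ignore the cap of $\Phi$, which affects neither of the others. At $y=0$ we have $\Phi_x\ge v'(\delta)$, so by \eqref{eq:identities}
\[
\Phi(x,0,1)\ge xv'(\delta)+g(\delta)\ge x(1-v(\delta))\ge x-\delta .
\]
In general $\Phi_x\le v'(y)$, so $\Phi\le v(y)+xv'(y)+\tau g(y)$. Now apply \eqref{eq:identities} again.
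\end{proof}

\subsection{Exact Hiding and Adaptive Queries}

Let $U\subseteq X$ be fixed, and let $H\subseteq U$ be random with $\Pr[J\subseteq H]\le m^{-|J|}$ for every $J\subseteq U$. This holds for $(U,H)=(X,B)$. Conditionally on $B$, it holds for $(X,A)$ and for $(B,A)$.

For a set $S$, let $S^\circ$ consist of the first $\lfloor k/\delta\rfloor$ elements of $S\cap U$, or of all of them if there are fewer. Call $S$ \emph{blind} if $S^\circ[H]\le\delta$. Every blind set satisfies
\begin{equation}\label{eq:blind}
\Phi\bigl(x(S),S[U\setminus H],0\bigr)=\bar v(S[U])
\end{equation}
whenever $x(\cdot)\in[0,1]$ is monotone and equals $S[H]$ on sets with $S[H]\le\delta$. Indeed, Lemma~\ref{lem:profiles}(b) gives this identity for $S^\circ$. If $S^\circ\ne S\cap U$, both sides have already reached their cap at $S^\circ$. In the same way, when $|H|=k$, every blind set has $\Psi(S[H],S[U\setminus H])=\bar u(S[U])$.

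\begin{lemma}[Transcript hiding]\label{lem:hide}
Fix a time $t$. Suppose that the instance agrees, on all blind subsets of $X_t$, with a valid reference instance that does not depend on $H$. Suppose also that the algorithm makes at most $e^{\delta k/2}$ queries up to time $t$ on the reference instance. Then $\Pr[S_t[H]>\delta]\le\delta$, and hence $\E S_t[H]\le2\delta$.
\end{lemma}

\begin{proof}
Let $j=\lceil\delta k\rceil$. A fixed set fails to be blind with probability at most
\[
\binom{\lfloor k/\delta\rfloor}{j}m^{-j}\le\Bigl(\frac e{\delta^2m}\Bigr)^j\le e^{-\delta k}.
\]
Fix a random tape on which the reference run terminates. Its queries and its output at time $t$ do not depend on $H$. All these sets are blind except with probability at most $2e^{-\delta k/2}\le2e^{-2/\delta}\le\delta$. In that case, by induction on the queries, the real run coincides with the reference run up to time $t$. Its output is blind and has at most $k$ elements, so $S_t[H]\le\delta$.
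\end{proof}

\subsection{Proof of the Recourse Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $\delta=10^{-6}/C$. Then $k\ge4/\delta^2$ and $e^{c_0k/C}\le e^{\delta k/2}$. Take $T=\sqrt2$, so that $d=\beta/2$. Put
\[
\ell=\Bigl\lfloor\frac k{1000C}\Bigr\rfloor,\qquad
\sigma=\frac\ell k\in\Bigl[\frac1{2000C},\frac1{1000C}\Bigr],\qquad\theta=40\sigma<1 .
\]

\emph{The instances.} After $X$ comes a set $D$ of $\ell$ elements, and then one last element $r$. So $n=m^2k+\ell+1=O(C^4k)$. For $\iota\in\{0,1\}$ define
\begin{align*}
f_\iota(S)&=(1-\theta)\,\Phi\bigl(S[A],S[X\setminus A],\one_{r\in S}\bigr)
+\theta\,\Phi\bigl(\min\{1,S[B]\},S[X\setminus B],\tau_\iota(S)\bigr),\\
\tau_\iota(S)&=\min\bigl\{1,\ |S\cap D|/\ell+\iota\one_{r\in S}\bigr\}.
\end{align*}
Both are valid instances by Lemma~\ref{lem:profiles}(a). They agree until $r$ arrives, so $\mu=\E S_{n-1}[D]$ does not depend on $\iota$. Expectations are over $A$, $B$ and the random tape.

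\emph{What the algorithm can hold.} Until $D$ begins, apply Lemma~\ref{lem:hide} with $(U,H)=(X,B)$ and reference $\bar v(S[X])$. This is justified by \eqref{eq:blind}, because a set that is blind for $B$ is also blind for $A$. We get $\E S_{|X|}[B]\le2\delta$.

Next condition on $B$, and apply the lemma up to time $n-1$ with $(U,H)=(X,A)$. The reference replaces the first copy of $\Phi$ by $\bar v(S[X])$ and keeps the second. We get $\E S_{n-1}[A]\le2\delta$. The bound on insertions now gives, for both values of $\iota$,
\begin{align*}
\E S_n[A]&\le2\delta+C/k,& \E S_n[B]&\le2\delta+C\sigma+C/k,\\
\E S_n[X]&\le1-\mu+C/k,& \E S_n[D]&\le\mu+C/k .
\end{align*}

\emph{The value of the algorithm.} For $y\le1$ we have $1-v'(y)=\beta-d(1-y)$ and $g(y)\ge g(1)>1/40$. So Lemma~\ref{lem:profiles}(c) gives
\[
\Phi(x,y,\tau)\le\beta-d(1-y)+x-(1-\tau)/40 .
\]
Apply this to both copies of $\Phi$, with $y\le S_n[X]$. Keep the last term only in the second copy and only for $\iota=0$. This yields
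\[
\E f_\iota(S_n)\le\beta-d\Bigl(\mu-\frac Ck\Bigr)+2\delta+\frac Ck+\theta C\sigma-(1-\iota)\Bigl(\sigma-\mu-\frac Ck\Bigr).
\]
In the average with weights $d$ and $1-d$, the terms in $\mu$ cancel:
\begin{equation}\label{eq:algvalue}
d\,\E f_0(S_n)+(1-d)\,\E f_1(S_n)\le\beta-d\sigma+40C\sigma^2+2\delta+2C/k .
\end{equation}

\emph{The optimum.} For $f_1$, take $r$ and $k-1$ elements of $A$. For $f_0$, take $r$, all of $D$, and $k-1-\ell$ elements of $A$. Since $A\subseteq B$, Lemma~\ref{lem:profiles}(c) shows that these sets have values at least $1-1/k-\delta$ and $1-\sigma-1/k-\delta$.

Suppose that $\E f(S_n)\ge(\beta-\varepsilon)\OPT_n$ on all these instances, where $\varepsilon=c_0/C$. Then the left side of \eqref{eq:algvalue} is at least $\beta-\beta d\sigma-\delta-1/k-\varepsilon$. Since $(1-\beta)d>0.12$ and $40C\sigma\le0.04$,
\[
\varepsilon\ge(1-\beta)d\sigma-40C\sigma^2-3\delta-3C/k\ge0.08\,\sigma-4\delta\ge\frac{3\cdot10^{-5}}C,
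\]
a contradiction.
\end{proof}

For $C=c_0\sqrt k$, these instances have $O(k^3)$ elements and the query bound is $e^{\sqrt k}$. This proves the lower bound in Corollary~\ref{cor:sqrt}.

\subsection{Proof of the Lower Bound for Linear Recourse}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(ii)]
Put $\bar\zeta=1-\zeta$, $w=\sqrt{1+\bar\zeta^2}$ and $T=w-\zeta\in[\bar\zeta,\sqrt2]$. Then $1/d=w(w+\bar\zeta)$, so $v'(\bar\zeta)=dw=w-\bar\zeta$. After $X$ comes one last element $r$, so $n=m^2k+1$. Define
\[
f(S)=\Phi\bigl(x(S),S[X\setminus B],\one_{r\in S}\bigr),\qquad x(S)=\Psi\bigl(S[A],S[B\setminus A]\bigr).
\]
Two applications of Lemma~\ref{lem:profiles}(a) show that $f$ is a valid instance. By part (c), $r$ together with $k-1$ elements of $A$ has value at least $1-1/k-\delta\ge1-2\delta$.

\emph{Hiding.} If $S[B]\le\delta$, then $x(S)=S[B]$. So \eqref{eq:blind} and Lemma~\ref{lem:hide} apply before $r$ arrives, with $(U,H)=(X,B)$ and reference $\bar v(S[X])$. Conditionally on $B$, the lemma also applies to the entire run with $(U,H)=(B,A)$. There the reference replaces $x(S)$ by $\bar u(S[B])$. Hence, with probability at least $1-2\delta$,
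\[
b:=S_n[B]\le\zeta+\delta\qquad\text{and}\qquad S_n[A]\le\delta .
\]

\emph{The ratio.} On this event $x(S_n)=\bar u(b)\le\delta+1-e^{-b}$ and $S_n[X\setminus B]\le1-b$. Lemma~\ref{lem:profiles}(c) gives
\[
f(S_n)\le\phi(b)+\delta,\qquad\text{where }\phi(b)=1-e^{-b}v'(1-b).
\]
By \eqref{eq:identities}, $\phi'(b)=de^{-b}(T-1+b)^+$ lies in $[0,1]$ for $b\in[0,1]$. Also $\phi(\zeta)=\beta_\zeta$. So $f(S_n)\le\beta_\zeta+2\delta$ on the event. Since $f\le1$, we get $\E f(S_n)\le\beta_\zeta+4\delta$. An algorithm with ratio $\alpha\le1$ therefore has $\alpha(1-2\delta)\le\beta_\zeta+4\delta$, which gives $\alpha\le\beta_\zeta+6\delta$.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:conclusion}

With polynomially many queries and $C$ swaps per arrival, the optimal ratio is $\beta-\Theta(1/C)$ for $1\le C\le c_0\sqrt k$. It reaches $\beta$ at $C=\Theta(\sqrt k)$, and it tends to $\beta_\zeta$ when $C=\zeta k$.

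Theorem~\ref{thm:curve} is exact for swaps, and for the insertion count used in \cite{DFL24,DFL25}. If only the symmetric difference is bounded, by $2\zeta k$, our results place the limiting ratio between $\beta_\zeta$ and $\beta_{\min\{1,2\zeta\}}$ but do not determine it. The difficulty is that an algorithm may leave positions empty and later spend its whole budget on insertions.

We have not optimized the constants in Theorem~\ref{thm:main} or the running time. It would be interesting to obtain recourse $O(1/\varepsilon)$ with the $O(|X_t|k)$ queries per arrival used in \cite{FZT26}. The optimal rate of approach to the unlimited-query threshold $2/3$ is also not settled here.

\section*{AI Methodology}
This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

\begin{thebibliography}{HKMY22}

\bibitem[Agg26a]{Agg26a} V.~Aggarwal. Optimal polynomial-query approximation for consistent submodular maximization with short lookahead. arXiv:2611.11124, 2026.

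\bibitem[Agg26b]{Agg26b} V.~Aggarwal. Tight bounds for non-monotone submodular maximization under a cardinality constraint with constant recourse. arXiv:2611.20257, 2026.

\bibitem[BDF+26]{BDF26} E.~Balkanski, P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson and M.~Zadimoghaddam. Consistent submodular maximization with full foresight. arXiv:2611.06223, 2026.

\bibitem[DFL+24]{DFL24} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard and M.~Zadimoghaddam. Consistent submodular maximization. In \emph{ICML}, 2024.

\bibitem[DFL+25]{DFL25} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson and M.~Zadimoghaddam. The cost of consistency: Submodular maximization with constant recourse. In \emph{STOC}, 2025. arXiv:2412.02492.

\bibitem[DFL+26]{DFL26} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson and M.~Zadimoghaddam. A general framework for dynamic consistent submodular maximization. arXiv:2606.04946, 2026.

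\bibitem[FMV11]{FMV11} U.~Feige, V.~Mirrokni and J.~Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM J. Comput.} 40(4), 2011.

\bibitem[FW14]{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.} 43(2), 2014.

\bibitem[FZT26]{FZT26} S.~Fu, Q.~Zhang and D.~Tao. A sharp barrier of consistent submodular maximization: Any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.

\bibitem[HKMY22]{HKMY22} C.-C.~Huang, N.~Kakimura, S.~Mauras and Y.~Yoshida. Approximability of monotone submodular function maximization under cardinality and matroid constraints in the streaming model. \emph{SIAM J. Discrete Math.} 36(1), 2022.

\bibitem[NW78]{NW78} G.~Nemhauser and L.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.} 3(3), 1978.

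\bibitem[NWF78]{NWF78} G.~Nemhauser, L.~Wolsey and M.~Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Program.} 14, 1978.

\bibitem[Von13]{Von13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.} 42(1), 2013.

\end{thebibliography}
\end{document}
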